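\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Complete self-cancelation of a scalar in neutral meson mixing
without fine tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral meson mixing limits the flavour changing couplings of a real scalar.
The known cancelations of this effect are partial or tuned. We prove that, with
any number of Higgs doublets and any softly broken family symmetry, a complete
cancelation in the $K$, $B_d$, $B_s$ and $D$ systems requires tuning. We then
construct renormalizable models with singlets in which it does not. A real,
non-degenerate scalar, which may be the 125 GeV Higgs boson, has arbitrary
flavour changing couplings. Yet the tree level dimension six operators for
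mixing and for leptonic decays vanish, for all masses and hadronic matrix
elements. The term responsible is not renormalized at any order. We compute the
leading QCD remainder and give examples in which, at this order, the flavour
changing rates at LHC exceed the usual limits by factors of 20 to 300.
\end{abstract}

\maketitle

\section{Introduction}

The LHC has shown that a spin 0 particle exists \cite{discovery}, but it has
said little about whether this particle, or any companion, changes the flavour
of light quarks. Such flavour changing neutral scalar interactions (FCNSI) are
absent at tree level in the standard model (SM). They generically appear once
two Higgs doublets couple to quarks of the same charge. A real scalar with
FCNSI could be produced in $b\bar s$ fusion and could decay into $b\bar s$. It
would also mix the neutral mesons $P^0$ and $\overline{P^0}$, and this limits
its coupling $c$ in proportion to its mass,
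\be
|c|\lesssim \mathrm{const}\times m_{\rm scalar}.
\label{lin}
\ee
For the 125 GeV boson $h$ one finds
$\mathrm{BR}(h\to bs)\lesssim 2\times10^{-3}$, barring cancelations
\cite{HKZ,Kamenik}. Recent model studies of this decay continue to impose
mixing as a constraint \cite{G3HDM}.

The traditional responses are to forbid the couplings \cite{GW} or to tie them
to small CKM elements, as in the BGL models \cite{BGL}. Nebot and Silva
\cite{NS} observed that the scalar and pseudoscalar couplings of one particle
can also cancel each other, and called this self-cancelation. In BGL models the
effect is partial. To make it complete, a ratio of couplings must be matched to
a ratio of hadronic matrix elements. They estimated that a tuning of $1\%$ is
needed for $bs$ fusion to compete with gluon fusion at 800 GeV.

Cancelations among different scalars are also known. Crivellin, Heeck and
M\"uller \cite{CHM} obtained $\mathrm{BR}(h\to bs)$ above $10\%$ in the two
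Higgs doublet model (2HDM). They tuned the pseudoscalar mass against $B_s$
mixing, and controlled $B_s\to\mu^+\mu^-$ through further relations or nearly
degenerate masses. Their mass relation holds at tree level in the minimal
supersymmetric model, but loops of top quarks spoil it \cite{GJNT}. Finally, a
degenerate scalar and pseudoscalar with chiral couplings cancel automatically
\cite{Zepto}, as do suitable flavour multiplets \cite{GKTZ}. That option is
closed to an isolated real particle such as $h$.

Can an isolated real scalar evade Eq.~\eqref{lin} without tuning? We show that
doublets with softly broken family symmetries cannot achieve this exactly, and
that singlets can. The idea is to break flavour through one perfect square,
which drops out at zero momentum but not on the mass shell. Its ingredients
have precedents elsewhere: collective symmetry breaking \cite{ACG}, squares
generated by four-forms \cite{Dvali,KS}, and the zero momentum cancelation of
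pseudo-Goldstone dark matter \cite{GLT}. We have not found the resulting
mechanism for meson mixing, or the negative result for doublets, in the
literature.

Section~\ref{sec:self} treats doublet models, presents the mechanism, and
specializes it to a minimal model. Section~\ref{sec:LHC} applies it to the
LHC, and Section~\ref{sec:conc} summarizes the results and their limits.
Other FCNSI processes are left to the appendix.

\section{\label{sec:self}Self-cancelation in neutral meson mixing}

\subsection{Generic scalar contribution}

Let real mass eigenstates $S_k$ couple to two different quarks through
\be
-{\cal L}_Y=\sum_k S_k\,\bar q_j\,(r_kP_R+l_kP_L)\,q_i+\mathrm{h.c.}
\label{L}
\ee
The scalar and pseudoscalar couplings of Ref.~\cite{NS} are
$a_k=(r_k+l_k)/2$ and $b_k=(r_k-l_k)/(2i)$. The mixing amplitude given there is
\begin{align}
M_{21}&=\frac{f_P^2m_P}{24}\sum_k\frac{a_k^2K_a+b_k^2K_b}{m_k^2}\nonumber\\
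&=\frac{f_P^2m_P}{96}\Big\{(K_a-K_b)\big[F_{rr}(0)+F_{ll}(0)\big]
+2(K_a+K_b)F_{rl}(0)\Big\},
\label{M21}
\end{align}
where $K_a$ and $K_b$ are hadronic constants with $K_a\neq\pm K_b$, and
\be
F_{rl}(x)=\sum_k\frac{r_kl_k}{x+m_k^2}=r^TD(x)\,l,\qquad
D(x)=(x+{\cal M}^2)^{-1},
\ee
with similar definitions for $F_{rr}$ and $F_{ll}$. Here $x=-p^2$, ${\cal M}^2$
is the mass matrix of the real neutral fields, and $r$ and $l$ are the vectors
of their couplings. Mixing measures these functions at the origin, while a
collider measures their residues.

We call a cancelation \emph{natural} if it holds on an open set of the
parameters of the theory, in the spirit of Refs.~\cite{GW,GP}.

\subsection{\label{sec:nogo}Self-cancelation in multi Higgs doublet models}

Consider the SM fermions with $n_H\ge2$ doublets $\Phi_a$. Let the terms of
dimension four respect any group of unitary transformations on the doublets and
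the quark families, and allow all quadratic terms. This includes the general
2HDM and the softly broken BGL models. Choose a vacuum that conserves charge,
with massive physical scalars and with nonzero, non-degenerate quark masses.
Suppose that Eq.~\eqref{M21} vanishes in all four meson systems, for all
parameters of the potential near this point. We work out the consequences.

Let $z$ be the vector of neutral components. In the Higgs basis
$z=(z_1,\zeta)$, with $z_1=(v+h^0)/\sqrt2$ and $\langle\zeta\rangle=0$. The
quartic potential is
\be
V_4=\tfrac12Z_1|z_1|^4+\left[|z_1|^2z_1^*\,Z_6^T\zeta
+\tfrac12z_1^{*2}\,\zeta^TZ_5\zeta+\mathrm{c.c.}\right]+\cdots,
\ee
where the omitted terms contain both $\zeta$ and $\zeta^*$. Since $h^0$ has no
FCNSI, we may integrate it out. At zero momentum this leaves the quadratic form
\be
\zeta^\dagger A\zeta+\tfrac12\left(\zeta^TC\zeta+\mathrm{c.c.}\right),\qquad
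C=\frac{v^2}{2}\left(Z_5-\frac{Z_6Z_6^T}{Z_1}\right).
\label{C}
\ee
For two doublets, the combination in $C$ was found in Ref.~\cite{GJNT}.

The soft terms can shift $A$ by any hermitian matrix without changing $C$ or
the vacuum. The amplitude is rational in $A$, so it vanishes for all $A$.
Put $A=B^{-1}/\tau$, with $B$ positive and $\tau$ small. Then
\be
\langle\zeta\zeta^\dagger\rangle=\tau B+O(\tau^3),\qquad
\langle\zeta\zeta^T\rangle=-\tau^2BC^*B^T+O(\tau^4).
\ee
For down quarks, $\bar q_jP_Rq_i$ and $\bar q_jP_Lq_i$ multiply fields of the
form $n^T\zeta$ and $(n'^T\zeta)^*$. For up quarks, $\zeta$ and $\zeta^*$ are
interchanged and the argument is the same.

At order $\tau$, Eq.~\eqref{M21} requires $n^TB\,n'^*=0$ for every positive
$B$. Such matrices span all complex matrices, so in each system
\be
n=0\quad\textrm{or}\quad n'=0.
\label{oneside}
\ee
Assume that some system has FCNSI, say $n\ne0$. At order $\tau^2$ the quadratic
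form $C^*$ must vanish on $B^Tn$. Up to a factor, this can be any vector not
orthogonal to $n$. Hence $C=0$.

By adjusting the soft terms we can reach any nearby vacuum with any nearby
allowed $V_4$, and $n$ remains nonzero. The term
$(\sum_a\Phi_a^\dagger\Phi_a)^2$ is always allowed. It changes $Z_1$ but not
$Z_5$ or $Z_6$, so $C=0$ forces $Z_6=0$. By linearity this holds for every
allowed quartic. But $Z_6=0$ on an open set of vacua says that $V_4/|z|^4$ has
zero gradient there. Every allowed quartic is therefore proportional to $|z|^4$
on the neutral fields.

Let $M_d(z)=\sum_az_a\Gamma_a$ be the down quark mass matrix. The polynomials
$(\Tr M_dM_d^\dagger)^2$ and $\Tr(M_dM_d^\dagger)^2$ are the neutral parts of
allowed quartics, because their coefficients are traces of the invariant Yukawa
matrices $\Gamma_a$. Thus $\Tr M_dM_d^\dagger\propto|z|^2$ and
$\Tr(M_dM_d^\dagger)^2\propto|z|^4$. Write $M_d=D_d+N$, with $D_d$ the
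diagonal matrix of masses and $N$ linear in $\zeta$. Powers of $|z|^2$ have no
terms that contain $\zeta$ but not $\zeta^*$, so
\be
\Tr(ND_d)=\Tr(ND_d^3)=\Tr(ND_dND_d)=0.
\ee
Eq.~\eqref{oneside} for $K$, $B_d$ and $B_s$ gives $N_{ij}N_{ji}=0$ for
$i\neq j$. In terms of $y_i=m_{d_i}N_{ii}$, we are left with
\be
\sum_iy_i=\sum_im_{d_i}^2y_i=\sum_iy_i^2=0 .
\ee
The first two equations make $(y_i)$ a complex multiple of a real vector, and
the third then gives $y_i=0$.

It follows that $\det M_d$ is stationary along $\zeta$ at every nearby vacuum.
Hence $|\det M_d(z)|^2/|z|^6$ is a nonzero constant on an open set, and
therefore everywhere. This is impossible, because a homogeneous cubic in two or
more complex variables has a nontrivial zero.

We conclude that \emph{in these models a natural cancelation in all four
systems occurs only if the $ds$, $db$, $sb$ and $uc$ couplings of every neutral
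scalar vanish}. The incomplete cancelation found in Ref.~\cite{NS} cannot be
repaired by more doublets or by another softly broken family symmetry.

\subsection{\label{sec:mech}Self-cancelation from a perfect square}

We now add singlets. Let $U(1)^3$ be the group of the three quark family
numbers, with unit charge vectors $e_i$. Besides the SM doublet $H$, we take
\begin{itemize}
\item doublets $\eta_{ij}$ ($i\ne j$), with the hypercharge of $H$ and family
charge $e_i-e_j$;
\item complex singlets $\phi_{ij}=\phi_{ji}^*$, with family charge $e_i-e_j$;
\item two real neutral singlets, $\sigma$ and $S$.
\end{itemize}
Fewer fields suffice if fewer couplings are wanted. The field $H$ has its SM
Yukawa couplings, and the new ones are
\be
-{\cal L}_Y=\sum_{i\ne j}\left(Y^d_{ij}\,\bar q^{(d)}_{Li}\,\eta_{ij}\,d_{Rj}
+Y^u_{ji}\,\bar q^{(u)}_{Lj}\,\tilde\eta_{ij}\,u_{Ri}\right)+\mathrm{h.c.},
\label{Y}
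\ee
where $q^{(d)}_{Li}$ and $q^{(u)}_{Li}$ are the doublets that contain the mass
eigenstates $d_{Li}$ and $u_{Li}$. As in other aligned models \cite{SFV}, only
the charged interactions break $U(1)^3$ in this sector, through the CKM matrix.

The potential is
\be
V=V_0+\tfrac12X^2,\qquad
X=m_0S+\kappa_\sigma\sigma
+\frac1{\sqrt2}\sum_{i<j}\left(\kappa_{ij}\phi_{ij}+\mathrm{c.c.}\right),
\qquad m_0\neq0 .
\label{V}
\ee
Here $V_0$ is the most general $U(1)^3$ invariant potential that does not
contain $S$, and in which the other singlets appear only in a tadpole, in mass
terms, and in trilinear terms with two doublets. In particular it contains
$\sigma H^\dagger H$ and $\phi_{ij}\,\eta_{ij}^\dagger H$. We work in the open
region where $V_0$ has a minimum with
$\langle\eta_{ij}\rangle=\langle\phi_{ij}\rangle=0$ and massive physical
scalars. This is also a minimum of $V$, since $S$ adjusts itself to make $X=0$.
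The $Z$ boson has diagonal couplings and mixes with no physical scalar.

The neutral mass matrix is
\be
{\cal M}^2={\cal M}_0^2+uu^T,\qquad u=(m_0,\kappa),
\ee
where ${\cal M}_0^2$ comes from $V_0$ and annihilates the $S$ direction, and
the real vector $\kappa$ collects the other coefficients in $X$. On the fields
other than $S$, define $G(x)=(x+{\cal M}_0^2)^{-1}$. This propagator is finite
at $x=0$ and invariant under $U(1)^3$. In the $S$ direction the same inverse
equals $1/x$. The formula for the inverse of a rank one perturbation now gives,
on the fields other than $S$,
\be
D(x)=G(x)-W(x)\,G(x)\kappa\kappa^TG(x),\qquad
W(x)=\frac{x}{m_0^2+x\left[1+\kappa^TG(x)\kappa\right]} .
\label{D}
\ee
The two bilinears in Eq.~\eqref{L} carry the same nonzero family charge, so
$r^TGr=l^TGl=r^TGl=0$. Therefore
\be
F_{rr}=-W\,(r^TG\kappa)^2,\qquad F_{ll}=-W\,(l^TG\kappa)^2,\qquad
F_{rl}=-W\,(r^TG\kappa)(l^TG\kappa).
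\label{F}
\ee
Since $W(0)=0$, we obtain our main result:
\be
F_{rr}(0)=F_{ll}(0)=F_{rl}(0)=0\qquad\textrm{for }K,\ B_d,\ B_s\textrm{ and }D.
\label{main}
\ee
\emph{All tree level mixing operators of dimension six vanish, for all values
of the parameters in Eqs.~\eqref{Y} and \eqref{V}.} No hadronic matrix element
enters.

The couplings on the mass shell do not vanish. The poles of $W$ are the zeros
of $1+m_0^2/x+\kappa^TG\kappa$. This function is strictly decreasing between
its own poles, so the zeros are simple. For generic parameters, each one is a
real particle with no degenerate partner, and with eigenvector
\be
e^{(k)}\propto({\cal M}_0^2-m_k^2)^{-1}u .
\label{vec}
\ee
This vector has components along $h^0$ and along every $\eta^0_{ij}$, through
the trilinear terms. Its twelve flavour changing couplings are nonzero
multiples of the twelve independent parameters in Eq.~\eqref{Y}. Thus
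\emph{any one of these particles can be given arbitrary $a$ and $b$ in all four
systems at once}. The particle may be mostly $S$, or it may be the 125 GeV
boson.

The sense of ``self-cancelation'' differs from that in Ref.~\cite{NS}. A single
pole with nonzero couplings can never satisfy Eq.~\eqref{main}, and in the mass
basis several poles do compensate each other. What cancels itself here is the
field $S$: its exchange removes exactly the flavour violation of the term that
gives it mass, so that $D(0)=G(0)$.

\subsection{\label{sec:ren}Is the square a tuning in disguise?}

When expanded, $X^2$ relates the coefficients of $S^2$, $S\phi$ and $\phi^2$.
One may suspect that we have only rewritten a tuning, to be redone at each
order. That is not so.

In minimal subtraction the counterterms are those of the unbroken phase, and
they are polynomials in the dimensionful parameters \cite{Collins}. Treat all
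mass terms as insertions, and consider a one-particle irreducible loop diagram
with external legs. An insertion of $X^2$ must lie on an internal singlet line.
Every interaction vertex with a singlet is trilinear and has just one singlet
leg, so this line ends on two distinct trilinear vertices. The two vertices and
the insertion have total mass dimension $1+1+2=4$. The diagram is therefore
superficially convergent. So $m_0$ and $\kappa$ enter no counterterm other than
the vacuum energy.

No such diagram has an external $S$ leg, because $S$ has no interactions. A
diagram with $n$ external legs of the other singlets contains $n$ trilinear
vertices, and can only renormalize operators of dimension at most $4-n$. These
are the tadpole, mass and trilinear terms already admitted in $V_0$. There is
no singlet wave function renormalization. Hence, to all orders,
\be
\frac{dm_0}{d\ln\mu_R}=\frac{d\kappa}{d\ln\mu_R}=0,
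\label{RG}
\ee
where $\mu_R$ is the renormalization scale, and all other parameters run as if
$X^2$ were absent.

For a unit CKM matrix, the models of Section~\ref{sec:mech} are thus closed
under renormalization. Eq.~\eqref{main} holds at every scale and all
corrections to it are finite. For the physical CKM matrix, the Yukawa couplings
and $V_0$ acquire $U(1)^3$ breaking counterterms proportional to the mixing
angles. These belong to the theory without $S$, and $D(0)=G(0)$ remains true.
The argument of Section~\ref{sec:nogo} does not apply, because renormalization
does not require the general soft terms.

The square can also be derived from a gauge symmetry. Let ${\cal F}$ be the
field strength of a three-form, which has no propagating modes. Eliminating it
from
\be
{\cal L}=-\tfrac1{48}{\cal F}_{\mu\nu\rho\lambda}{\cal F}^{\mu\nu\rho\lambda}
+\tfrac1{24}X\,\epsilon^{\mu\nu\rho\lambda}{\cal F}_{\mu\nu\rho\lambda}
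\ee
gives the potential $\frac12(X+q)^2$, with $q$ a constant \cite{Dvali,KS} that
we absorb in $S$. In this form flavour is broken by the bilinears
$\phi_{ij}\,\epsilon{\cal F}$, with independent coefficients, and no relation
is imposed by hand.

\subsection{\label{sec:min}A minimal model}

Keep only $\eta\equiv\eta_{32}$ and $\phi\equiv\phi_{32}$, with the single
coupling $Y\bar q^{(d)}_{L3}\,\eta\,s_R$. Then $l_k=0$. For $m_s=0$, the theory
without $X^2$ has a symmetry that rotates only $s_R$, $\eta$ and $\phi$. It
forbids tree level mixing for any CKM matrix. In this model, therefore, any
running away from Eq.~\eqref{main} is suppressed by both the strange Yukawa
coupling and the CKM angles.

\subsubsection{Couplings}

After electroweak breaking,
\be
V_0\supset M_\eta^2|\eta^0|^2+M_\phi^2|\phi|^2
+\delta\,(\phi\,\eta^{0*}+\mathrm{c.c.}),\qquad
X=m_0S+\kappa_\sigma\sigma+\kappa_\phi\phi_R,
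\ee
where $\phi=(\phi_R+i\phi_I)/\sqrt2$, and likewise for $\eta^0$. We take
$\delta$, $\kappa_\phi$ and $Y$ real. Let $M_1^2$ and $M_2^2$ be the
eigenvalues of the $(\eta^0,\phi)$ mass matrix, and define
$\Pi(x)=(x+M_1^2)(x+M_2^2)$. Then $G_{\eta\phi}=-\delta/\Pi$, and
Eq.~\eqref{F} becomes
\be
F_{rr}(x)=-\frac{Y^2\kappa_\phi^2\delta^2}{2}\,\frac{W(x)}{\Pi(x)^2}.
\label{Fmin}
\ee
Let $c_k$ be the $S$ component of the unit eigenvector $e^{(k)}$. Reading the
$\eta_R$ component from Eq.~\eqref{vec}, we find
\be
r_k=\frac{Y\kappa_\phi\,\delta\,c_k\,m_k^2}{\sqrt2\,m_0\,\Pi(-m_k^2)} .
\label{rk}
\ee

\subsubsection{The QCD remainder}

A gluon exchanged between the two quark lines sends loop momentum through the
scalar, and so probes $F_{rr}$ away from the origin. The required matching is
known \cite{BG}. With $L_k=\ln(m_k^2/\mu_R^2)$,
\be
{\cal H}_{\rm eff}=-\sum_k\frac{r_k^2}{2m_k^2}\left\{
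\left[1+\frac{\alpha_s}{4\pi}\left(\frac92-3L_k\right)\right]Q_1
+\frac{\alpha_s}{4\pi}\left(\frac18-\frac{L_k}{12}\right)Q_2\right\},
\ee
where $Q_1=(\bar bP_Rs)^2$,
$Q_2=(\bar b\sigma_{\mu\nu}P_Rs)(\bar b\sigma^{\mu\nu}P_Rs)$ and
$\sigma_{\mu\nu}=[\gamma_\mu,\gamma_\nu]/2$. Because $\sum_kr_k^2/m_k^2=0$, the
scale and the scheme dependent constants drop out:
\be
{\cal H}_{\rm eff}=\frac{\alpha_s}{8\pi}\left(3Q_1+\frac{Q_2}{12}\right)I,
\qquad
I=\sum_k\frac{r_k^2}{m_k^2}\ln m_k^2=\int_0^\infty\frac{dx}{x}\,F_{rr}(x).
\label{I}
\ee
The last equality follows from integrating each pole down to a common lower
cutoff, which cancels in the sum.

Let $\epsilon_k$ be the modulus of this amplitude divided by that of $S_k$
exchange alone. The matrix elements enter only in the combination
$3+\langle Q_2\rangle/(12\langle Q_1\rangle)$, whose second term is small.
Vacuum insertion gives $\langle Q_2\rangle/\langle Q_1\rangle=12/5$ \cite{BG},
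so that
\be
\epsilon_k=\frac{4\alpha_s}{5\pi}\,\frac{m_k^2}{r_k^2}\,|I| .
\ee
For $x\ge0$ we have $0\le W\le x/m_0^2$ and $\Pi\ge(x+M_1M_2)^2$. Using these
in Eq.~\eqref{Fmin}, together with Eq.~\eqref{rk}, we arrive at
\be
\epsilon_k\le\frac{4\alpha_s}{15\pi}\,
\frac{\Pi(-m_k^2)^2}{c_k^2\,m_k^2\,M_1^3M_2^3}.
\label{eps}
\ee

The suppression does not rely on nearby partners. Take $\kappa_\sigma=0$, small
$\kappa_\phi$, and $M_1\simeq M_2=M>m_0$, so that $W=x/(x+m_0^2)$. With
$\xi=1-m_0^2/M^2$, the substitution $w=(M^2-m_0^2)/(x+M^2)$ gives, for the
light state,
\be
\epsilon=\frac{4\alpha_s}{5\pi}\int_0^\xi\frac{w^3\,dw}{1-w}.
\ee
For $\alpha_s=0.09$, this is $0.5\%$ at $M=2m_0$ and $6\%$ at $M=10\,m_0$. Had
we kept the $S\phi_R$ mixing but dropped the $\phi_R^2$ term of the square, a
tree level remainder $\epsilon=\xi^4$ would survive. It equals $32\%$ and
$96\%$ in these two cases.

Two other corrections exist. Tree level operators of dimension eight follow
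from expanding Eq.~\eqref{Fmin} at $|x|\sim m_P^2$. They contribute to
$\epsilon_k$ an amount of order
$m_P^2\,\Pi(-m_k^2)^2/[c_k^2m_k^2\,\Pi(0)^2]$, well below Eq.~\eqref{eps} in
the examples that follow. There are also electroweak, Yukawa and scalar loops.
Their dependence on $\kappa$ is finite by Section~\ref{sec:ren}, but we have
not computed them. They may be comparable to the QCD term when the corresponding
couplings are of order one.

\section{\label{sec:LHC}FCNSI-induced production and decay at the LHC}

At fixed mass, the cross section for $bs$ fusion is proportional to
$|a|^2+|b|^2=(|r|^2+|l|^2)/2$ \cite{NS}, and so is the width into $bs$. The
largest rates allowed by mixing therefore grow by the factor $1/\epsilon_k$.

For a direct comparison we adopt the inputs of Ref.~\cite{NS}. The new
amplitude may reach $10\%$ of the total, $K_a=2.56$, $K_b=18.2$, and a pure
scalar coupling is limited by
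$a^{\rm max}=5.61\times10^{-4}\,(m_k/125\,{\rm GeV})$. From Eq.~\eqref{M21}, a
chiral coupling with no cancelation is then limited by
\be
r_{\rm max}^2=\frac{4K_a}{K_b-K_a}\,(a^{\rm max})^2
=2.06\times10^{-7}\left(\frac{m_k}{125\,{\rm GeV}}\right)^2 .
\ee
In our model the condition is $\epsilon_kr_k^2\le r_{\rm max}^2$.

Table~\ref{tab} shows three examples that can be checked by hand. We use units
with $m_k=1$, set $M_\eta^2=M_\phi^2=1+\Delta$, and write
$\Pi_k\equiv\Pi(-1)=\Delta^2-\delta^2$. The eigenvector has components
\be
(S,\sigma,\phi_R,\eta_R)=t\left(m_0,\ \omega,\
-\frac{\kappa_\phi\Delta}{\Pi_k},\ \frac{\kappa_\phi\delta}{\Pi_k}\right),
\qquad
m_0^2+\kappa_\sigma\omega-\frac{\kappa_\phi^2\Delta}{\Pi_k}=1,
\ee
where the second equation is the $S$ row of the eigenvalue problem. These
relations only serve to fix the mass of the state and to display simple
numbers. Eq.~\eqref{main} does not depend on them.

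\begin{table}[h!]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & A & B & C\\ \hline
$m_k$ (GeV) & 800 & 125 & 125\\
$M_\eta^2=M_\phi^2$ & $9/4$ & $2$ & $3/2$\\
$\delta$ & $5/16$ & $0.2$ & $0.1$\\
$\kappa_\phi^2$ & $25/64$ & $0.48$ & $0.24$\\
$m_0^2$ & $4/3$ & $3$ & $3$\\
$c_k^2$ & $75/92$ & $0.03$ & $0.03$\\
$r_k^2/Y^2$ & $1/184$ & $1/9600$ & $1/4800$\\
$\alpha_s$ & $0.09$ & $0.11$ & $0.11$\\
Bound on $\epsilon_k$ from Eq.~\eqref{eps} & $0.19\%$ & $3.7\%$ & $0.54\%$\\
$Y$ & $0.70$ & $0.20$ & $0.37$\\
$r_k^2/r_{\rm max}^2$ & $316$ & $20$ & $138$\\
Bound on $\epsilon_kr_k^2/r_{\rm max}^2$ & $0.6$ & $0.75$ & $0.75$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Three points of the minimal model. Squared masses, $\delta$
and $\kappa_\phi^2$ are in units of $m_k^2$. The limit from $B_s$ mixing is met
when the last row is below one.}
\end{table}

\subsection{A heavy scalar}

In example A we omit $\sigma$, and the state is
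$(\sqrt{75}\,S-4\phi_R+\eta_R)/\sqrt{92}$. Its partners lie above $1.1$ TeV.
The potential is stable for a coefficient of $|H^\dagger\eta|^2$ above
$2\delta^2/(v^2M_\phi^2)\simeq0.92$, with the other new quartics positive.

We find $|a|^2+|b|^2\simeq100\,(a^{\rm max})^2$. This is the coupling for which
Ref.~\cite{NS} needed a tuning of $1\%$. According to that work, it makes $bs$
fusion at 800 GeV equal to gluon fusion, when the latter is $5\%$ of its SM
value. Here it is reached with no tuning, and the QCD remainder uses less than
$60\%$ of the allowed mixing amplitude.

\subsection{The 125 GeV Higgs boson}

In examples B and C we take $\kappa_\sigma=3/2$, $\omega=-1$, $t=0.1$ and
$({\cal M}_0^2)_{\sigma\sigma}=16$. Normalization fixes the $h^0$ component to
be $c_h=0.977$ and $0.974$, respectively. The two remaining rows of the
eigenvalue problem give
\be
({\cal M}_0^2)_{h\sigma}=\frac{13.5\,t}{c_h},\qquad
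({\cal M}_0^2)_{hh}=1+\frac{13.5\,t^2}{c_h^2},
\ee
and the resulting mass matrix is positive. The state is thus a SM-like Higgs
boson, whose usual couplings are multiplied by $c_h$.

With the width in Eq.~\eqref{width} and a SM width of $4.1$ MeV,
\be
\mathrm{BR}(h\to bs)\simeq1.6\%\ \ (\mathrm{B}),\qquad
\mathrm{BR}(h\to bs)\simeq10\%\ \ (\mathrm{C}).
\ee
The same inputs give a limit of $7.5\times10^{-4}$ without cancelations. Both
values are well above the FCC-ee reach of about $10^{-3}$ \cite{Kamenik}.
Example C lowers the Higgs signal strengths by about $15\%$, so that they,
rather than mixing, become the limiting constraint. Rates of this size were
obtained in Ref.~\cite{CHM} by tuning. Here the cancelation is automatic, and
the appendix shows that it extends to $B_s\to\mu^+\mu^-$.

The partners of $h$ in these examples are light, and in all three examples the
doublet $\eta$ couples to $bs$ more strongly than $S_k$ does. We have not
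analysed the direct searches for these states. The examples establish what
mixing allows, and are not global fits.

\section{\label{sec:conc}Conclusions}

We have asked whether the contribution of a real scalar to meson mixing can
cancel completely and naturally. For any number of doublets with a softly
broken family symmetry, it cannot do so in all four systems at once, unless the
couplings themselves vanish.

With singlets it can. If flavour is broken by a square that contains an
otherwise free field, the flavour changing propagator vanishes at zero momentum
and keeps its poles. The scalar may then have arbitrary couplings in the $K$,
$B_d$, $B_s$ and $D$ systems. The tree level cancelation requires no relation
among masses, mixing angles or hadronic matrix elements, and the square is not
renormalized at any order.

The price is a larger scalar sector, with Yukawa couplings aligned with the
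quark masses. Finite loop corrections remain. We have computed the QCD term in
the minimal model, where it leaves room for flavour changing rates one to two
orders of magnitude, or more, above the usual limits. The electroweak terms and
the collider limits on the partners remain to be worked out. In the meantime,
Eq.~\eqref{lin} should not be used to dismiss searches for $h\to bs$ or for
resonances in $bs$ fusion as tests of tuned models only.

\appendix
\section{Further FCNSI processes}

Leptons couple only to $H$. The scalar contribution to $P^0\to\ell^+\ell^-$ is
therefore proportional to the propagator between $\eta^0_{ij}$ and $h^0$ at
$x=-m_P^2$. These two fields have different family charges, so $G$ does not
connect them, and Eq.~\eqref{D} gives
\be
D_{\eta h}(x)=-W(x)\,(G\kappa)_\eta\,(G\kappa)_h=O(x).
\ee
The dimension six operators for $B_{d,s}\to\ell^+\ell^-$,
$K_L\to\ell^+\ell^-$ and $D^0\to\ell^+\ell^-$ thus vanish at tree level. Pure
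QCD corrections do not restore them, since gluons do not couple to the leptons
and no loop momentum flows through the scalar. The same argument removes every
tree level four-quark operator of dimension six, generated by neutral scalars,
that violates a family number.

On the mass shell there is no such zero. Neglecting the quark masses,
Eq.~\eqref{L} gives
\be
\Gamma(S_k\to\bar q_jq_i)+\Gamma(S_k\to\bar q_iq_j)
=\frac{3m_k}{8\pi}\left(|r_k|^2+|l_k|^2\right).
\label{width}
\ee

\end{document}
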